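# Waring's problem on linear algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected linear algebraic group over a number field and $\varphi$ a polynomial map from $G$ to a vector space. We ask whether every locally admissible vector is a signed sum of boundedly many values of $\varphi$ at $S$-integral points. For finite $S$ we determine all the groups for which this holds. They include anisotropic semisimple groups, which contain no affine lines. For simply connected groups we deduce that a vector which is everywhere locally a signed sum of $n$ points of an orbit is globally a signed sum of $n+O(1)$ such points.

## 1. Introduction

Let $G$ be a connected linear algebraic group over a number field $k$. Let $S$ be a non-empty set of places and $\mathbf A^S$ the ring of adèles off $S$. Given a morphism $\varphi:G\to V$ to a finite-dimensional $k$-vector space, let $V_\varphi$ be the span of the $\varphi(x)-\varphi(y)$, for $x,y\in G(k)$. For $U\subset G(\mathbf A^S)$ put
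$$D_n(U)=\Big\{\sum_{i=1}^n\big(\varphi(x_i)-\varphi(y_i)\big)\ :\ x_i,y_i\in G(k)\cap U\Big\}.$$
We say that $G$ has the *Waring property off $S$* if for every $\varphi$ there is an integer $N$ such that, for every neighbourhood $U$ of $1$, the set $D_N(U)$ contains all elements of $V_\varphi$ close enough to $0$ in $V_\varphi\otimes\mathbf A^S$.

Take for instance $k=\mathbf Q$ and $S=\{\infty\}$. The property then says that the signed sums of $2N$ values of $\varphi$ on any congruence subgroup contain a full lattice of $V_\varphi$, with $N$ independent of the level.

For the additive group this is the "easier" form [Wr] of the problem of Waring, Hilbert and Kamke [Ka], and it is solved by finite differences. The same method covers any group dominated by an affine space. Larsen and Nguyen [LN] treat maps from the affine line to unipotent groups, and Im and Larsen [IL] study rational functions of one variable. For tori the situation is the opposite: Jarden and Narkiewicz [JN] and Hajdu [Ha] proved that sums of boundedly many $S$-units contain no long arithmetic progression.

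There remain the semisimple groups that are anisotropic over $k$, such as the rotation groups and the groups giving cocompact lattices. They receive no non-constant map from the affine line, and their infinite $S$-arithmetic subgroups are not boundedly generated when the group is simple [CRRZ]. The closest results we know concern a single function, the reduced trace on the rational points of $\mathrm{SL}_1(D)$. They are due to Poonen [Po] and Dittmann [Di]. We have not seen the question stated in the generality above. To our knowledge it was open for every anisotropic semisimple group, already for the rational quaternions of norm one.

We prove:

**Theorem A** (Theorem 3.4). *Consider the following conditions:*

*(i) $G$ has no non-trivial character over $\bar k$;*

*(ii) for $v\in S$, the group $G_{k_v}$ has no non-trivial anisotropic semisimple quotient.*

*Together they imply the Waring property off $S$, with $N$ depending only on $G$ and $\varphi$. If $S$ is finite, they are also necessary.*

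This gives a local-global principle with bounded loss.

**Theorem B** (Theorem 3.5). *Let $G$ be semisimple and simply connected, and assume (ii). Let $V$ be a representation with $V^G=0$, spanned by the orbit of a vector $x$. Let $U\subset G(\mathbf A^S)$ be an open subgroup, $\Gamma=G(k)\cap U$, and $c\in V$.*

*(a) If $c$ is a sum of $n$ elements of $\pm Ux$ in $V\otimes\mathbf A^S$, then it is a sum of $n+2N$ elements of $\pm\Gamma x$. Here $N$ depends only on $G$ and $V$.*

*(b) Suppose $G(k\otimes\mathbf R)$ is compact. If $c$ is a sum of $n$ elements of $Ux$, then it is a sum of $n+N'$ elements of $\Gamma x$. Here $N'$ depends only on $G$, $V$ and $\Gamma$.*

The extra summands are used in an essential way. We do not prove the Hasse principle for a fixed $n$.

Here is a special case. Let $t$ be odd. For a real form $F(y_1,\dots,y_d)$ of degree $t$, let $\|F\|$ be the minimum of $\sum\lambda_i$ over all expressions $F=\sum\lambda_i(a_i\cdot y)^t$ with $\lambda_i\ge0$ and real unit vectors $a_i$.

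**Theorem C** (see Theorem 4.1). *Let $d\ge5$ and let $t$ be odd. There is a constant $N(d,t)$ such that every rational form $F$ of degree $t$ in $d$ variables can be written*
$$F=\sum_{i=1}^n(a_i\cdot y)^t,\qquad a_i\in\mathbf Q^d,\quad a_i\cdot a_i=1,$$
*with $n\le\|F\|+N(d,t)$.*

At least $\|F\|$ terms are needed, even over $\mathbf R$. The point is that the bound does not involve the denominators of $F$.

The proof runs as follows. A fixed integral combination of conjugates of a matrix $\rho(g)$ depends only on the conjugacy class of $g$. It is therefore a polynomial on the adjoint quotient of $G$, which is an affine space, and there one can take finite differences. This requires whole configurations of conjugacy classes, each containing an integral point.

To find these points we reduce to the fibres of the quotient map, which are homogeneous spaces. We obtain local points from the Lang–Weil estimates and apply a theorem of Colliot-Thélène and Xu [CX]. This reduction is the one used by Colliot-Thélène and Harari [CH] for pencils of homogeneous spaces. We remove the Brauer–Manin obstruction by the classical device of making a torus anisotropic at an auxiliary place (see [PR, Ch. 6]).

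**Conventions and notation.** The set $S$ may be infinite and need not contain the archimedean places. We write $\mathbf A$ for the full ring of adèles and $O_v$ for the integers of $k_v$. Balls in a $k_v$-vector space refer to a fixed norm. An element of a $k$-vector space $V$ is *small* if it is close enough to $0$ in $V\otimes\mathbf A^S$. Since $k$ is dense in $\mathbf A^S$, there are arbitrarily small non-zero elements of $k$.

If $G$ is semisimple, simply connected and satisfies (ii), then $G(k)$ is dense in $G(\mathbf A^S)$ by strong approximation [PR, Thm. 7.12]. In particular, $G(k)\cap U$ is Zariski dense for every non-empty open $U$.

## 2. Integral points in conjugacy classes

In this section $G$ is semisimple and simply connected, of rank $r\ge1$. The aim is Theorem 2.5.

Let $\pi:G\to C=\operatorname{Spec}k[G]^G$ be the quotient by conjugation. We use the following results of Steinberg [St].

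- The ring $\bar k[C]$ is the polynomial ring in the fundamental characters $\chi_1,\dots,\chi_r$. The Galois group permutes them, so $C$ is a $k$-vector space.
- The restriction of $\pi$ to the open set of regular elements is smooth and surjective. Each of its geometric fibres is one conjugacy class.
- The fibre of $\pi$ through a regular semisimple element is the class of that element, and its centralizer is a maximal torus.

We also use the following theorem ([CX, Thm. 3.7]; see also [BD]).

> **(CX)** Let $X$ be a homogeneous space of $G$ whose geometric stabilizers are tori. Let $v_0$ be a place at which every $k$-simple factor of $G$ is non-compact. Then $X(k)$ is dense in the projection of $X(\mathbf A)^{\operatorname{Br}X}$ to $X(\mathbf A^{v_0})$.

**Lemma 2.1.** *Let $V$ be a finite-dimensional $k$-vector space, $v_0$ a place, and $\mathcal O\subset V\otimes\mathbf A^{v_0}$ a non-empty open set. There is $R>0$ such that every ball of radius $R$ in $V\otimes k_{v_0}$ meets $V\cap\mathcal O$.*

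*Proof.* Let $B_R$ be the open ball of radius $R$ about $0$. By strong approximation for $V$, the open sets $V+(\mathcal O\times B_R)$ cover $V\otimes\mathbf A$. They increase with $R$ and $(V\otimes\mathbf A)/V$ is compact, so one of them is the whole space.

Given $z\in V\otimes k_{v_0}$, write $(0,-z)=-t+(o,b)$ with $t\in V$, $o\in\mathcal O$ and $b\in B_R$. Then $t\in\mathcal O$, and $t=z+b$ at $v_0$. ∎

Fix models $\mathcal G$ and $\mathcal C$ of the group $G$ and of the vector space $C$, away from finitely many places.

**Proposition 2.2.** *For almost all $v$ we have $\pi(\mathcal G(O_v))=\mathcal C(O_v)$.*

*Proof.* After removing finitely many places, the regular locus extends to an open subscheme of $\mathcal G$ that is smooth over $\mathcal C$ with geometrically integral fibres. The Lang–Weil estimates are uniform in such a family. So for almost all $v$, every fibre over a point of $\mathcal C$ with values in the residue field has a rational point. Hensel's lemma concludes. ∎

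**Proposition 2.3.** *Let $v$ be a place at which every $k_v$-simple factor of $G_{k_v}$ is isotropic. Then $\pi(G(k_v))$ contains balls of arbitrarily large radius.*

*Proof.* Choose a cocharacter $\mu:\mathbf G_m\to G_{k_v}$ with non-trivial projection to every $k_v$-simple factor, hence to every geometric simple factor. Let $T$ be a maximal $k_v$-torus containing its image. Over $\bar k_v$, choose positive roots for which $\mu$ is dominant, and let $\omega_i$ be the highest weight of $\chi_i$.

The inverse of an irreducible Cartan matrix has positive entries, so all the integers $e_i=\langle\omega_i,\mu\rangle$ are positive. Now $e_i$ is the top degree of the Laurent polynomial $\chi_i(\mu(s))$. Hence it is constant on the orbits of the Galois group of $k_v$ on the $\chi_i$. Therefore $d(s)=\operatorname{diag}(s^{e_i})$ is a linear endomorphism of $C$ defined over $k_v$.

Put $\Phi(s,\tau)=d(s)\,\pi(\tau\mu(s)^{-1})$ for $\tau\in T$. If $\chi_i|_T=\sum_\nu m_{i,\nu}\,\nu$, then the $i$-th coordinate of $\Phi$ is
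$$\sum_\nu m_{i,\nu}\,\nu(\tau)\,s^{e_i-\langle\nu,\mu\rangle}.$$
The exponents are non-negative, so $\Phi$ extends to a morphism $\mathbf A^1\times T\to C$.

The coordinates of $\Phi(0,\cdot)$ have highest terms $\omega_1,\dots,\omega_r$, so they are algebraically independent. Thus $\Phi(0,\cdot)$ is étale at some $\tau_0\in T(k_v)$. Apply the inverse function theorem to $(s,\tau)\mapsto(s,\Phi(s,\tau))$ at $(0,\tau_0)$. It gives a ball $B_0\subset C(k_v)$ that lies in $\Phi(s,T(k_v))$ for all $s$ near $0$.

For such $s\ne0$ we get $d(s)^{-1}B_0\subset\pi(T(k_v))$. Since $d(s)\to0$ as $s\to0$, these sets contain arbitrarily large balls. ∎

**Proposition 2.4.** *Let $w$ be a finite place and $U_w$ an open neighbourhood of $1$ in $G(k_w)$. There is a non-empty open set $W_w\subset C(k_w)$, contained in $\pi(U_w)$, such that for every $t\in C(k)\cap W_w$:*

*(a) the fibre $X=\pi^{-1}(t)$ is a homogeneous space of $G$ whose geometric stabilizers are tori;*

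*(b) any adelic point of $X$ can be made orthogonal to $\operatorname{Br}X$ by replacing its $w$-component with a suitable point of $X(k_w)\cap U_w$.*

*Proof.* Let $T\subset G_{k_w}$ be an anisotropic maximal torus [PR, Thm. 6.21]. The group $H^1(k_w,T)$ is finite, and $H^1(k_w,G)$ is trivial [PR, Thm. 6.4]. So the classes of $H^1(k_w,T)$ are represented by cocycles $\sigma\mapsto g_j^{-1}\sigma(g_j)$, for finitely many $g_j\in G(\bar k_w)$, with $g_1=1$. Each map $\tau\mapsto g_j\tau g_j^{-1}$ is a $k_w$-embedding of $T$ in $G$.

Consider the regular $\tau\in T(k_w)$ at which $\pi|_T$ is étale and for which all the $g_j\tau g_j^{-1}$ lie in $U_w$. They form a non-empty open set. Let $W_w$ be its image under $\pi$. Then (a) holds.

Let $t\in C(k)$ be equal to $\pi(\tau)$ for such a $\tau$. Since $G$ is semisimple and simply connected and the stabilizers are tori, we have $\bar k[X]^\times=\bar k^\times$ and $\operatorname{Br}X_{\bar k}=0$. Moreover $M=\operatorname{Pic}X_{\bar k}$ is the character group of the stabilizer (see [CX, §2] and [BD, Thm. 2.8]). Hence $\operatorname{Br}X/\operatorname{Br}k$ embeds in $H^1(k,M)$.

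As $T$ is anisotropic, $M$ has no non-zero invariant under the Galois group of $k_w$, and so none under that of $k$. For $K=k$ and $K=k_w$ it follows that
$$H^1(K,M)=H^0(K,M\otimes\mathbf Q/\mathbf Z).$$
So restriction from $k$ to $k_w$ is injective, and we obtain an embedding
$$\operatorname{Br}X/\operatorname{Br}k\hookrightarrow H^1(k_w,M),\qquad\alpha\mapsto a_\alpha .$$

Over $k_w$, the orbit map of $\tau$ makes $G$ a universal torsor over $X$, with group $T$. Let $\delta:X(k_w)\to H^1(k_w,T)$ be its evaluation map. Up to a fixed sign,
$$\alpha(y)-\alpha(\tau)=a_\alpha\cup\delta(y)\qquad\text{for }y\in X(k_w)$$
[Sk, Thm. 4.1.1]. By construction, $\delta$ takes every value on the points $g_j\tau g_j^{-1}$.

By local Tate–Nakayama duality, every character of $\operatorname{Br}X/\operatorname{Br}k$ is therefore of the form $\alpha\mapsto\operatorname{inv}_w(\alpha(y)-\alpha(\tau))$ with $y\in X(k_w)\cap U_w$. Given an adelic point $(x_v)$, apply this to the character
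$$\alpha\mapsto-\operatorname{inv}_w\alpha(\tau)-\sum_{v\ne w}\operatorname{inv}_v\alpha(x_v).$$
This gives (b). ∎

**Theorem 2.5.** *Assume (ii), and let $U$ be a neighbourhood of $1$ in $G(\mathbf A^S)$. There are a neighbourhood $\Theta$ of $0$ and a compact set $B$ in $C(\mathbf A^S)$ with the following property. For every finite set $F\subset C(k)\cap\Theta$ there is $t\in C(k)\cap B$ such that*
$$t+F\subset\pi(G(k)\cap U).$$

*Proof.* Choose a finite set of places $\Sigma$, containing the archimedean ones, outside which Proposition 2.2 holds. Enlarging $\Sigma$ and shrinking $U$, we may assume
$$U=\prod_{v\in\Sigma\setminus S}U_v\times\prod_{v\notin\Sigma\cup S}\mathcal G(O_v),$$
with each $U_v$ open.

For $v\in\Sigma\setminus S$, the set $\pi(U_v)$ has non-empty interior. Choose a non-empty, relatively compact open set $B_v$ and a neighbourhood $\Theta_v$ of $0$ with $B_v+\Theta_v\subset\pi(U_v)$. For $v\notin\Sigma\cup S$, put $B_v=\Theta_v=\mathcal C(O_v)$. Let $\Theta=\prod\Theta_v$ and $B=\prod\overline{B_v}$.

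Let $F$ be given. Fix $v_0\in S$. Let $S_1\subset S$ be a finite set containing $v_0$, the set $S\cap\Sigma$, and the places of $S$ at which some element of $F$ is not integral. Then $F$ is integral outside $\Sigma\cup S_1$. Choose distinct places $w(f)\notin\Sigma\cup S_1$, one for each $f\in F$. At each of them apply Proposition 2.4 to $\mathcal G(O_{w(f)})$.

We look for $t\in C(k)$ such that:

1. $t\in B_v$ for $v\in\Sigma\setminus S$;
2. $t+F\subset\pi(G(k_v))$ for $v\in S_1$;
3. $t\in\mathcal C(O_v)$ for $v\notin\Sigma\cup S_1$;
4. $t+f\in W_{w(f)}$ for $f\in F$.

Condition 4 implies condition 3 at $w(f)$. By Proposition 2.3, condition 2 at a given place holds on arbitrarily large balls. So the conditions at the places other than $v_0$ hold on a non-empty open subset of $C(\mathbf A^{v_0})$. Lemma 2.1 now provides $t$.

Let $f\in F$ and $X=\pi^{-1}(t+f)$. By conditions 1–3, $X$ has an adelic point whose components lie in $U_v$ for $v\in\Sigma\setminus S$ and in $\mathcal G(O_v)$ for $v\notin\Sigma\cup S_1$. By condition 4, we may choose it orthogonal to $\operatorname{Br}X$. By (CX), $X(k)$ meets $U$. ∎

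## 3. The theorem

Until the end of Proposition 3.3, $G$ is as in §2. Let $\rho$ be a non-zero finite-dimensional representation of $G$ over $k$. Let $E$ be the $k$-algebra spanned by $\rho(G(k))$, and let $I\subset E$ be the two-sided ideal spanned by the $\rho(g)-1$. The sets $D_n(U)$ are formed with $\varphi=\rho$, so that $V_\varphi=I$.

**Lemma 3.1.** *There are $g_1,\dots,g_s\in G(k)$, integers $m_1,\dots,m_s$ with $m=\sum m_j>0$, and a polynomial map $P:C\to E$ such that*
$$\sum_jm_j\,\rho(g_jgg_j^{-1})=P(\pi(g))\qquad\text{for all }g\in G.$$

*Proof.* Regard $E$ as a $\mathbf Q$-vector space on which the semisimple group $\operatorname{Res}_{k/\mathbf Q}G$ acts by conjugation. Since $G(k)$ is Zariski dense in that group, $E$ is a semisimple $\mathbf Q[G(k)]$-module. The projector $p$ onto its trivial isotypic component is therefore induced by an element of $\mathbf Q[G(k)]$. Write this element as $m^{-1}\sum m_jg_j$ with $m>0$. From $p(1)=1$ we get $\sum m_j=m$.

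The map $g\mapsto m\,p(\rho(g))$ is a $k$-morphism invariant under conjugation. So it factors through $\pi$. ∎

Call $x\in I$ *good* if there is an integer $n$ with the following property: for every $S$ satisfying (ii) and every neighbourhood $U$ of $1$ in $G(\mathbf A^S)$, we have $\lambda x\in D_n(U)$ for all small $\lambda\in k$. How small $\lambda$ must be may depend on $U$, but $n$ may not.

The good elements form a $k$-subspace $J\subset I$. Choosing a basis of $J$, we find an integer $n_J$ such that, for every $S$ and $U$, all small elements of $J$ lie in $D_{n_J}(U)$.

**Lemma 3.2.** *The subspace $J$ is a two-sided ideal of $E$.*

*Proof.* Let $x$ be good, with integer $n$, and let $y\in E$. Put $e=\dim_kE$. Given $U$, choose an open neighbourhood $U'$ of $1$ with $U'U'\subset U$. Since $G(k)\cap U'$ is Zariski dense, we can write $y=\sum_{i=1}^ec_i\rho(a_i)$ with $c_i\in k$ and $a_i\in G(k)\cap U'$.

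For small $\lambda$, each $\lambda c_ix$ lies in $D_n(U')$. Hence
$$\lambda yx=\sum_i\rho(a_i)(\lambda c_ix)\in D_{en}(U).$$
So $yx$ is good. The same argument applies to $xy$. ∎

**Proposition 3.3.** *We have $J=I$. Thus there is $N=N(G,\rho)$ such that, for every $S$ satisfying (ii) and every neighbourhood $U$ of $1$, all small elements of $I$ lie in $D_N(U)$.*

*Proof.* Suppose $J\ne I$.

The polynomial $P$ is constant modulo $I$. It is not constant modulo $J$. Otherwise we would have $\sum m_j\rho(g_jgg_j^{-1})\equiv m\pmod J$ for all $g$. Taking traces of left multiplication on $E/J$, we would find that the representation of $G$ on $E/J$ has constant character. It would then be trivial, which means $I\subset J$.

Let $d\ge1$ be the degree of $P$ modulo $J$, and let $P_d$ be the homogeneous part of $P$ of degree $d$. Choose $h\in C(k)$ such that $x=d!\,P_d(h)$ is not in $J$. We have $x\in I$. We shall show that $x$ is good, which is a contradiction.

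Write $\Delta_uP(t)=P(t+u)-P(t)$. There is a polynomial identity
$$\Delta_{ah}^{\,d-1}\Delta_{\lambda h}P(t)=a^{d-1}\lambda x+\lambda\,Q(t,a,\lambda),\tag{3.1}$$
where $Q$ takes values in $J$. Indeed, the left side vanishes for $\lambda=0$, and modulo $J$ it is a $d$-th difference of a polynomial of degree $d$.

Let $S$ and $U$ be given. Put $U_1=\bigcap_jg_j^{-1}Ug_j$ and $M=\sum|m_j|$. By Lemma 3.1,
$$P(t')-P(t'')\in D_M(U)\qquad\text{for }t',t''\in\pi(G(k)\cap U_1).\tag{3.2}$$

Let $\Theta$ and $B$ be given by Theorem 2.5 for $U_1$. Fix $a\in k^\times$ so small that $jah$ is interior to $\Theta$ for $0\le j\le d-1$. For small $\lambda\in k$, the set
$$F=\{(ja+\varepsilon\lambda)h:\ 0\le j\le d-1,\ \varepsilon\in\{0,1\}\}$$
lies in $\Theta$. So there is $t\in C(k)\cap B$, depending on $\lambda$, with $t+F\subset\pi(G(k)\cap U_1)$.

The left side of (3.1) is then a sum of $2^{d-1}$ differences as in (3.2). Since $a$ is fixed and $t$ stays in the compact set $B$, the element $\lambda Q(t,a,\lambda)$ of $J$ tends to $0$ with $\lambda$. For small $\lambda$ it therefore lies in $D_{n_J}(U)$. We conclude that
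$$a^{d-1}\lambda x\in D_n(U),\qquad n=2^{d-1}M+n_J,$$
for all small $\lambda$.

Multiplication by $a^{d-1}$ is a homeomorphism of $\mathbf A^S$, and $n$ depends on neither $S$ nor $U$. So $x$ is good. ∎

**Theorem 3.4.** *Let $G$ be a connected linear algebraic group over $k$. If (i) and (ii) hold, then $G$ has the Waring property off $S$, with $N$ depending only on $G$ and $\varphi$. Conversely, the Waring property implies (ii), and it implies (i) when $S$ is finite.*

*Proof.* The trivial group needs no argument. Suppose first that $G$ is semisimple and simply connected. The coordinates of $\varphi$ are matrix coefficients of some representation $\rho$. So $\varphi=L\circ\rho$ for a linear map $L:E\to V$, and $L(I)=V_\varphi$. A linear section $V_\varphi\to I$ sends small elements to small elements. Proposition 3.3 gives the result.

Now assume only (i) and (ii). A Levi subgroup $H$ of $G$ is semisimple. Let $\iota:\widetilde H\to H$ be its simply connected cover, and let $\xi_1,\dots,\xi_u$ be a basis of the Lie algebra of the unipotent radical. Define
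$$\psi:\mathrm{SL}_2^{\,u}\times\widetilde H\to G,\qquad(A_1,\dots,A_u,h)\mapsto\exp\Big(\sum_i(A_i)_{12}\,\xi_i\Big)\iota(h).$$
This morphism is dominant and sends $1$ to $1$. Its source is semisimple, simply connected and satisfies (ii). By Zariski density, $V_{\varphi\circ\psi}=V_\varphi$. It remains to apply the first case to $\varphi\circ\psi$ and $\psi^{-1}(U)$.

Suppose (ii) fails at some $v\in S$. An anisotropic semisimple group has a compact group of $k_v$-points. So some non-constant function in $k_v[G]$ is bounded on $G(k_v)$. Write it as $l\circ\varphi$, where $\varphi:G\to V$ is a $k$-morphism and $l$ is a linear form on $V\otimes k_v$. Then $l$ is bounded on $D_N(U)$. But $l$ is non-zero on $V_\varphi$, so by Lemma 2.1 it is unbounded on the small elements of $V_\varphi$. Hence the Waring property fails.

Finally, suppose $S$ is finite and $G$ has a non-trivial character over a finite extension $k'$. View it as a $k$-morphism $\varphi$ from $G$ to the vector space $k'$. Then $V_\varphi\ne0$. If $U$ is relatively compact, then $\varphi(G(k)\cap U)$ consists of units of a finitely generated subring of $k'$. By [JN] or [Ha], the sums of $2N$ such units do not contain arbitrarily long non-constant arithmetic progressions. The small elements of $V_\varphi$ do contain such progressions. So the Waring property fails again. ∎

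**Theorem 3.5.** *Let $G$ be semisimple and simply connected, and assume (ii). Let $(\rho,V)$ be a representation with $V^G=0$, spanned by the orbit of $x$. Let $U\subset G(\mathbf A^S)$ be an open subgroup, $\Gamma=G(k)\cap U$, and $c\in V$. Let $N$ be as in Proposition 3.3.*

*(a) If $c$ is a sum of $n$ elements of $\pm Ux$, then it is a sum of $n+2N$ elements of $\pm\Gamma x$.*

*(b) Suppose $G(k\otimes\mathbf R)$ is compact. There is an integer $s$, depending only on $\rho$ and $\Gamma$, such that if $c$ is a sum of $n$ elements of $Ux$, then it is a sum of $n+sN$ elements of $\Gamma x$.*

*Proof.* The group acts trivially on $V/Ix$. Since $V^G=0$, complete reducibility gives $Ix=V$.

Write $c=\sum_{i=1}^n\varepsilon_i\rho(u_i)x$ with $u_i\in U$ and $\varepsilon_i=\pm1$. By strong approximation, choose $\gamma_i\in\Gamma$ close to $u_i$. Then $c-\sum\varepsilon_i\rho(\gamma_i)x$ is a small element of $Ix$. By Proposition 3.3 there are $y_j,z_j\in\Gamma$ with
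$$c=\sum_{i=1}^n\varepsilon_i\rho(\gamma_i)x+\sum_{j=1}^N\big(\rho(y_j)x-\rho(z_j)x\big).\tag{3.3}$$
This proves (a).

In case (b), the compact group $K=G(k\otimes\mathbf R)$ is connected. By (ii), $S$ contains no archimedean place. So $K\subset U$, and $\Gamma$ is dense in $K$. Since $V^G=0$, we have $\int_K\rho=0$.

Consider a linear form on the real span of $\rho(\Gamma)$ in $E\otimes_{\mathbf Q}\mathbf R$ that is non-negative on $\rho(\Gamma)$. It is non-negative on $\rho(K)$ and has mean zero there, so it vanishes. Hence the convex cone generated by $\rho(\Gamma)$ is the whole span.

In particular, $-1$ is a non-negative real combination of finitely many elements of $\rho(\Gamma)$. These are rational vectors, so the coefficients may be taken rational. Clearing denominators, we get $\delta_1=1,\delta_2,\dots,\delta_s\in\Gamma$, not necessarily distinct, with $\sum_l\rho(\delta_l)=0$.

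In (3.3) all the $\varepsilon_i$ are now equal to $1$. Replace each $-\rho(z_j)x$ by $\sum_{l\ge2}\rho(\delta_lz_j)x$. This proves (b). ∎

The next statement covers cocompact lattices and non-congruence subgroups.

**Corollary 3.6.** *Let $G$ be a semisimple $\mathbf Q$-group such that $G(\mathbf R)$ has no compact factor, and let $\Gamma\subset G(\mathbf Q)$ be an arithmetic subgroup. Let $(\rho,V)$ be a representation over $\mathbf Q$ with $V^G=0$, and let $x\in V$. Then every element of the lattice generated by $\Gamma x$ is a sum of boundedly many elements of $\pm\Gamma x$.*

*Proof.* We may assume that the orbit of $x$ spans $V$. Let $\Gamma_0$ be a congruence subgroup. By Theorem 3.4 with $S=\{\infty\}$, the sums of $2N$ elements of $\pm\Gamma_0x$ contain a lattice $\Lambda_0$ of $V$.

Write $\Gamma_0$ as a finite union of cosets $\gamma_i(\Gamma\cap\Gamma_0)$. By Borel's density theorem, there is an integer $m>0$ such that each $m\rho(\gamma_i)$ is an integral combination of elements of $\rho(\Gamma)$. So the elements of $m\Lambda_0$ are sums of boundedly many elements of $\pm\Gamma x$. Finally, $m\Lambda_0$ has finite index in the lattice generated by $\Gamma x$. ∎

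## 4. The equation $\sum_{i=1}^n(a_i\cdot y)^t=F(y)$

Let $q$ be a non-degenerate integral quadratic form in $d\ge3$ variables, and let $X$ be the affine quadric $q(a)=b$, where $b\neq0$. Let $\mathcal P$ be a set of primes at which $q$ is isotropic. If $q$ is definite, assume that $\mathcal P$ is non-empty. Let $\mathcal R=\mathbf Z[1/p:p\in\mathcal P]$, and assume $X(\mathcal R)\ne\emptyset$.

Fix an odd integer $t$, and let $V$ be the space of rational forms of degree $t$ in $y=(y_1,\dots,y_d)$. Call $(a\cdot y)^t$ an *admissible power* if $a\in X(\mathcal R)$. The opposite of an admissible power is admissible. Let $\Lambda\subset V$ be the additive group generated by the admissible powers.

If $q$ is definite, let $\|\cdot\|$ be the norm on $V\otimes\mathbf R$ whose unit ball is the convex hull of the $(a\cdot y)^t$, for $a\in X(\mathbf R)$.

**Theorem 4.1.** *There is a constant $N_1$ with the following properties.*

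*(a) If $q$ is indefinite, every $F\in\Lambda$ is a sum of at most $N_1$ admissible powers.*

*(b) If $q$ is definite, every $F\in\Lambda$ is a sum of at most $\|F\|+N_1$ admissible powers.*

*In both cases $\Lambda$ has finite index in the group $V(\mathcal R)$ of forms with coefficients in $\mathcal R$.*

*Proof.* Let $G=\operatorname{Spin}(q)$. Put $S=\mathcal P\cup\{\infty\}$ in case (a) and $S=\mathcal P$ in case (b). Condition (ii) holds. This is true also for $d=4$, because the spin group of an isotropic quaternary form is quasi-split.

Let $U$ be the open subgroup of $G(\mathbf A^S)$ that stabilizes $\mathbf Z_p^d$ for every $p\notin\mathcal P$. Fix $a_0\in X(\mathcal R)$ and put $\varphi(g)=(ga_0\cdot y)^t$. The values of $\varphi$ on $G(\mathbf Q)\cap U$ are admissible powers.

The orbit $G(\mathbf Q)a_0$ is Zariski dense in $X$, and $X$ is stable under $a\mapsto-a$. So $V_\varphi\otimes\overline{\mathbf Q}$ contains $(a\cdot y)^t$ for all $a\in X(\overline{\mathbf Q})$. The cone over $X$ is dense in affine $d$-space, so $V_\varphi=V$.

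Theorem 3.4 now gives integers $N$ and $m\ge1$ such that every $F\in mV(\mathcal R)$ is a sum of $2N$ admissible powers. In case (b) this holds under the further condition $\|F\|<\epsilon$, for some $\epsilon>0$. The group $V(\mathcal R)/mV(\mathcal R)$ is finite, so case (a) is proved.

In case (b), fix $p\in\mathcal P$. Any $F\in mV(\mathcal R)$ is the sum of $p^j$ copies of $F/p^j\in mV(\mathcal R)$. Taking $j$ large shows that $mV(\mathcal R)\subset\Lambda$. It also shows that elements of $mV(\mathcal R)$ of bounded norm are sums of boundedly many admissible powers. Subtracting one of finitely many coset representatives, we see that the same holds for elements of $\Lambda$ of bounded norm.

Now let $F\in\Lambda$ be arbitrary, and put $e=\dim V$. By Carathéodory's theorem,
$$F=\sum_{i=0}^e\lambda_i(a_i\cdot y)^t,\qquad a_i\in X(\mathbf R),\quad\lambda_i\ge0,\quad\sum\lambda_i=\|F\|.$$
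By strong approximation for $G$, the set $X(\mathcal R)$ is dense in $X(\mathbf R)$. Choose $a_i'\in X(\mathcal R)$ so close to $a_i$ that
$$F'=F-\sum_i\lfloor\lambda_i\rfloor(a_i'\cdot y)^t$$
has norm at most $e+2$. We have subtracted at most $\|F\|$ admissible powers, and $F'\in\Lambda$ is a sum of boundedly many. ∎

A sum of $d\ge5$ squares is isotropic at every prime. Taking for $\mathcal P$ the set of all primes gives $\mathcal R=\mathbf Q$ and $\Lambda=V$. This is Theorem C.

*Remark 4.2.* Part (a) applies, with $\mathcal R=\mathbf Z$, to the quadric $a_1^2+a_2^2-3a_3^2=1$. This form is anisotropic over $\mathbf Q$, so the quadric has no non-constant polynomial solution over $\mathbf Q$.
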